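\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bc}{\bar{c}}
\newcommand{\bd}{\bar{d}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bz}{\bar{z}}
\newcommand{\bP}{\bar{P}}

\title{Galois groups and local modularity in multiuniversal geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

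\begin{document}

\begin{abstract}
Hrushovski has shown that unimodular minimal types in stable theories are locally modular, and Hyttinen and Kangas have reached the same conclusion for categorical universal classes. We determine exactly when a homogeneous pregeometry given by algebraic closure is locally modular. Consider the Galois group of the algebraic functions of $n\ge 2$ variables over those of fewer variables. If the geometry is locally modular, this group fixes every point. If it is not, the group induces every finite symmetric group on independent points. The compactness theorem is not assumed, and the result appears to be new even for strongly minimal sets. We also prove a Hilbert irreducibility theorem for these groups and extend Hrushovski's theorem to the non-elementary setting.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme of geometric stability theory is that a geometry is linear as soon as its algebraic closure is small. Urbanik \cite{urbanik} proved this for algebras with the exchange property, where closure is definable closure. The case where finite sets have finite closure is due to Zilber \cite{zilber-book}, and was also obtained in \cite{chl, evans}. For first-order theories, both cases are contained in a theorem of Hrushovski.

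\begin{fact}[\cite{unimodular}, see also \cite{gst}]\label{hru-fact}
Let $p$ be a minimal type in a stable theory. Suppose that $\mult(\ba/\bb)=\mult(\bb/\ba)$ whenever $\ba$ and $\bb$ are interalgebraic independent tuples of realizations of $p$. Then $p$ is locally modular.
\end{fact}

Outside of first-order logic, Hyttinen and Kangas \cite{hk}, using Zilber's work on quasi-Urbanik structures \cite{quasi-urbanik}, showed that the large models of a categorical universal class are essentially sets or vector spaces. There too, closure is definable closure. The multiuniversal classes of Ackerman, Boney, and Vasey \cite{abv} allow algebraic closure instead. They include algebraically closed fields, so the conclusion of Hyttinen and Kangas fails for them. This raises the problem of finding the property of algebraic closure that separates the linear geometries from the others.

Unimodularity is not that property. The group $\mathbb{Q}/\mathbb{Z}\oplus\mathbb{Q}^{(\omega)}$ is locally modular, but $x$ has two conjugates over $2x$. What this group does satisfy is that algebraic functions of two variables come from algebraic functions of one variable: for $x,y$ independent over a model $M$,
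\begin{equation}\label{split}
\acl(Mxy)=\dcl\bigl(\acl(Mx)\cup\acl(My)\bigr).
\end{equation}
The same equality appears in the work of Chatzidakis and Pillay \cite{cp}, where its failure gives the independence property for a generic automorphism. The results above leave open whether \eqref{split} forces a strongly minimal set to be locally modular. They also leave open whether Fact \ref{hru-fact} holds for multiuniversal classes. We have not found either question answered in the literature.

The main result of this paper, Theorem \ref{main-thm}, solves the problem. Let $\Gamma$ be the Galois group of the left side of \eqref{split} over the right side, with $M$ of infinite dimension. The geometry is locally modular if and only if $\Gamma$ fixes all its points. Otherwise $\Gamma$ induces the full symmetric group on arbitrarily large finite independent sets. The same holds with any number $n \ge 2$ of variables. In particular, the first question has a positive answer, and there is an Abel--Ruffini theorem for every geometry that is not locally modular (Corollary \ref{galois-cor}). The second question has a positive answer as well (Theorem \ref{unimod-thm}).

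The proof has three steps. We first show that a geometry which is not locally modular has plane curves through any finite number of generic points (Theorem \ref{height-thm}). For stable theories this is the pseudolinearity theorem of Buechler and Hrushovski (see \cite{buechler, gst}), whose usual proof interprets a group. We give a direct rank computation. Next we intersect two such curves. Zilber and Hrushovski count the intersection points, while we permute them. This gives large Galois groups over two long tuples. Finally, an irreducibility theorem (Theorem \ref{hilbert-thm}) cuts each tuple down to one variable, and a commutator argument raises the number of variables from $2$ to $n$. The proofs use no outside result beyond the basics of pregeometries and of stable theories.

\section{Preliminaries}

Throughout, $G$ is a group of permutations of a set $X$, and $G_A$ is the pointwise stabilizer of $A\subseteq X$. We write $AB$ for $A\cup B$ and often confuse a tuple with its range. A map \emph{fixes} a set if it is the identity on it, and \emph{preserves} the set if it maps it onto itself.

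\begin{defin}\label{geom-def}
For finite $A\subseteq X$, let $\cl(A)$ be the union of the finite orbits of $G_A$. For arbitrary $A$, let $\cl(A)$ be the union of the closures of the finite subsets of $A$. We call $(X,G)$ a \emph{multiuniversal geometry} if for every finite $A$, the set $X\setminus\cl(A)$ is a single nonempty orbit of $G_A$.
\end{defin}

From now on, $(X,G)$ is a multiuniversal geometry.

\begin{lem}\label{pregeom-lem}
$(X,\cl)$ is a pregeometry of infinite dimension. For finite $A$, the group $G_A$ is transitive on the $n$-tuples that are independent over $A$.
\end{lem}
\begin{proof}
Only exchange needs an argument. Suppose that $A$ is finite, $b\in\cl(Aa)\setminus\cl(A)$, and $a\notin\cl(Ab)$. Let $N$ be the size of the $G_{Aa}$-orbit of $b$. The set $X\setminus\cl(A)$ is infinite, so we can pick distinct $b_0,\dots,b_N\notin\cl(A)$ and then $a'\notin\cl(Ab_0\dots b_N)$. Each pair $(b_i,a')$ is $G_A$-conjugate to $(b,a)$. Thus the $b_i$ all lie in one $G_{Aa'}$-orbit of size $N$, a contradiction.
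\end{proof}

We write $\rk(B/A)$ for the dimension of $B$ over $A$. Sets are \emph{mutually independent over $C$} if their bases over $C$ together form an independent family over $C$. For two such sets $A$ and $B$, we have $\cl(CA)\cap\cl(CB)=\cl(C)$.

A partial map from $X$ to $X$ is \emph{elementary} if each of its finite restrictions extends to an element of $G$. We write $\ba\equiv_A\bb$, and say that $\ba$ and $\bb$ have the same type over $A$, if some elementary map fixes $A$ and sends $\ba$ to $\bb$. For a finite tuple $\ba$ from $\cl(A)$, the number of such $\bb$ is finite and is denoted $\mult(\ba/A)$. The elementary permutations of $\cl(A)$ that fix $A$ form a profinite group $\Gal(A)$.

The second part of the next lemma is proved by the compactness argument of \cite[Theorem 3.3]{abv}. We will often use the lemma without comment.

\begin{lem}\label{ext-lem}
Let $f:A\to B$ be an elementary bijection.
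\begin{enumerate}
\item If $(a_i)_{i\in I}$ is independent over $A$ and $(b_i)_{i\in I}$ is independent over $B$, then $f\cup\{(a_i,b_i):i\in I\}$ is elementary.
\item $f$ extends to an elementary bijection from $\cl(A)$ onto $\cl(B)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first part follows from Lemma \ref{pregeom-lem}. For the second, let $Z\subseteq\cl(A)$ be finite. For finite $A_0\subseteq A$ with $Z\subseteq\cl(A_0)$, consider the maps $h$ on $Z$ such that $(f\restriction A_0)\cup h$ is elementary. They form a finite nonempty set, which shrinks as $A_0$ grows. So the set of $h$ on $Z$ with $f\cup h$ elementary is finite and nonempty. By Tychonoff's theorem, these sets have a nonempty inverse limit. This gives an elementary extension of $f$ to $\cl(A)$. It maps the finite orbits of each $G_{A_0}$ onto those of $G_{f[A_0]}$, so its range is $\cl(B)$.
\end{proof}

A \emph{base} is a closed set $M$ of dimension $\aleph_0$ over which $X$ has infinite dimension. A closed set of finite rank over a base is again a base. Suppose that $M,M'$ are bases and $\bx,\bx'$ are $n$-tuples independent over them. By Lemma \ref{ext-lem}, there is an elementary bijection from $\cl(M\bx)$ onto $\cl(M'\bx')$ taking $M$ to $M'$ and $\bx$ to $\bx'$. So whatever happens in finite rank over one base happens over all of them.

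\begin{defin}\label{lm-def}
$X$ is \emph{locally modular} if its localization at a base $M$ is modular. That is, whenever $E\supseteq M$ is closed and $v\in\cl(Eu)$, there is $w\in E$ with $v\in\cl(Muw)$.
\end{defin}

As usual, modularity implies that for closed $A,B\supseteq M$, every element of $\cl(AB)$ lies in $\cl(Mab)$ for some $a\in A$ and $b\in B$. We check in Remark \ref{one-point} that Definition \ref{lm-def} agrees with the customary one, where one localizes at a single point.

\begin{defin}\label{gamma-def}
Let $M$ be closed of infinite dimension and let $\ba_1,\dots,\ba_n$ be finite tuples that are mutually independent over $M$. Write $\ba_{\ne i}$ for the concatenation of the $\ba_j$ with $j\ne i$. We let $\Gamma_M(\ba_1,\dots,\ba_n)$ be the group of elementary permutations of $\cl(M\ba_1\dots\ba_n)$ that fix $\cl(M\ba_{\ne i})$ for every $i$.
\end{defin}

This group depends only on $M$ and the sets $\cl(M\ba_i)$. For $n=1$, it consists of the elementary permutations of $\cl(M\ba_1)$ that fix $M$.

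\begin{example}\label{examples} \
\begin{enumerate}
\item\label{ex-stable} Let $p$ be a minimal type over a model $N_0$ of a stable theory, with monster model $\mathfrak{C}$. Then $(p(\mathfrak{C}),\Aut(\mathfrak{C}/N_0))$ is a multiuniversal geometry. So is the monster model of a strongly minimal theory, with its automorphism group.
\item In an algebraically closed field, $\Gamma_M(x,y)$ is the Galois group of $\overline{M(x,y)}$ over the compositum of $\overline{M(x)}$ and $\overline{M(y)}$.
\item Let $N$ be the model of dimension $\aleph_0$ in a quasiminimal class \cite{bhhkk} that is multiuniversal in the sense of \cite{abv}. This means that elements of the closure of a set have finitely many conjugates over it. Then $(N,\Aut(N))$ is a multiuniversal geometry, and $\cl$ is the closure operator of the class.
\item A homogeneous pregeometry of infinite dimension in which finite sets have finite closure is a multiuniversal geometry.
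\item\label{ex-cover} Let $V$ be an infinite vector space over $\mathbb{F}_2$, let $X=V\times\{0,1\}$, and let $G$ be the wreath product of $S_2$ and $\operatorname{GL}(V)$. Then $X$ is locally modular. Still $\Gamma_M(x,y)$ is nontrivial, since one may flip the fiber above the sum of the images of $x$ and $y$ in $V$.
\end{enumerate}
\end{example}

\section{Some model theory of multiuniversal geometries}

\subsection{Change of base}

In a stable theory, the next lemma would be proved with coheirs. We move parameters into the base by homogeneity instead, an idea also used in \cite{bhhkk}.

\begin{lem}\label{base-lem}
Let $M,\ba_1,\dots,\ba_n$ be as in Definition \ref{gamma-def}, with $n\ge1$. Let $N\supseteq M$ be closed and independent from $\ba=\ba_1\dots\ba_n$ over $M$. Then every $\sigma\in\Gamma_M(\ba_1,\dots,\ba_n)$ extends to an element of $\Gamma_N(\ba_1,\dots,\ba_n)$.
\end{lem}
\begin{proof}
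Let $\bz$ be a finite tuple from $\cl(M\ba)$ and $\bb$ a finite tuple from $\bigcup_i\cl(N\ba_{\ne i})$. By Lemma \ref{ext-lem}, it suffices to find an element of $G$ that sends $\bz$ to $\sigma(\bz)$ and fixes $\bb$.

Choose a finite $M_0\subseteq M$ and a finite tuple $\bd$ from $N$, independent over $M$, such that $\bz$ and $\sigma(\bz)$ lie in $\cl(M_0\ba)$ and each entry of $\bb$ lies in some $\cl(M_0\bd\ba_{\ne i})$. Then $\bd$ is independent over $M_0\ba$. As $M$ has infinite dimension, it contains a tuple $\bd'$ of the same length that is independent over $M_0\ba$. Take $h\in G$ fixing $M_0\ba\bz\sigma(\bz)$ with $h(\bd)=\bd'$. Each entry of $h(\bb)$ lies in some $\cl(M\ba_{\ne i})$, so it is fixed by $\sigma$. Hence some $g\in G$ sends $\bz$ to $\sigma(\bz)$ and fixes $h(\bb)$. Now $h^{-1}gh$ is as required.
\end{proof}

\begin{lem}\label{glue-lem}
Let $C$ be closed of infinite dimension. Let $A,B\supseteq C$ be closed, of finite rank over $C$, and mutually independent over $C$. Let $f:A\to A'$ and $g:B\to B'$ be elementary bijections that agree on $C$, with $A',B'$ mutually independent over $f[C]$. Then $f\cup g$ is elementary.
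\end{lem}
\begin{proof}
Let $\bb$ be a basis of $B$ over $C$. Extend $f$ to an elementary bijection $h:\cl(AB)\to\cl(A'B')$ with $h(\bb)=g(\bb)$. Then $h[B]=B'$ and $h^{-1}g\in\Gamma_C(\bb)$. By Lemma \ref{base-lem}, $h^{-1}g$ extends to some $k\in\Gamma_A(\bb)$. The map $hk$ extends both $f$ and $g$.
\end{proof}

Let $E$ be a base. A \emph{Morley sequence} of a finite tuple $\ba$ over $E$ is a sequence of tuples of the same type as $\ba$ over $E$ that are mutually independent over $E$. Such sequences exist by Lemma \ref{ext-lem}. By Lemma \ref{glue-lem}, any two of the same finite length have the same type over $E$. In particular, reordering a Morley sequence does not change its type over $E$.

\subsection{Heights of curves}

Fix a base $M$. In this subsection, $E$, $E'$ and $F$ denote closed sets of finite rank over $M$.

\begin{defin}
Let $\ba$ be a tuple of length at least $2$ that is independent over $M$. We call $\ba/E$ a \emph{curve} if $\rk(\ba/E)=1$, and a \emph{plane curve} if moreover $\ba$ is a pair. Its \emph{height} is the largest $k$ such that a Morley sequence of $\ba$ over $E$ of length $k$ is, as a tuple of elements, independent over $M$.
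\end{defin}

Thus the height is the number of generic points through which a curve of the family can be made to pass. It is at least $1$ and at most $\rk(E/M)$. If it is at least $2$, then no entry of $\ba$ lies in $E$.

\begin{lem}\label{two-lem}
$X$ is locally modular if and only if all plane curves have height $1$.
\end{lem}
\begin{proof}
Suppose that $X$ is locally modular and $(u,v)/E$ is a curve, say with $u \notin E$. Take $w\in E$ with $v\in\cl(Muw)$. A Morley sequence of length $2$ then has rank at most $2$ over $Mw$, so rank at most $3$ over $M$.

Conversely, let $E,u,v$ witness the failure of Definition \ref{lm-def}. We may assume that $E=\cl(M\bar e)$ with $\bar e$ finite and independent over $M$. Then $u,v\notin E$, and $(u,v)$ is independent over $M$. Choose a base $M_0\subsetneq M$ with $v\in\cl(M_0\bar e u)$, and $o\in M\setminus M_0$. Put $E_0=\cl(M_0\bar e)$. As $o\notin E_0$, there is $w$ with $(o,w)\equiv_{E_0}(u,v)$, and $w\in E$. The pairs $(o,w),(u,v)$ form a Morley sequence over $E_0$, and $(o,w,u)$ is independent over $M_0$. Since $v\notin\cl(Muw)$, so is $(o,w,u,v)$. Thus $(u,v)/E_0$ has height at least $2$ over the base $M_0$.
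\end{proof}

\begin{remark}\label{one-point}
If $X$ is locally modular, then its localization at any $o\notin\cl(\emptyset)$ is modular. Indeed, let $D\ni o$ be closed of finite dimension, and let $v\in\cl(Du)$ with $v\notin D\cup\cl(ou)$. Take the base $M$ independent from $Du$, and let $(u,v),(u',v')$ be a Morley sequence over $\cl(MD)$. Inside $\cl(Duu')$, ranks over $M$ and over $\emptyset$ agree. By Lemma \ref{two-lem}, $v\in\cl(u'v'u)$. Also $o\notin\cl(uv)$, hence $o\notin\cl(u'v')$. Choose $w$ such that $(o,w)$ and $(u,v)$ have the same type over $\cl(Mu'v')$. Then $w\in\cl(u'v'o)\subseteq\cl(Du')$. The two pairs form a Morley sequence over $\cl(Mu'v')$, so $\{o,w,u,v\}$ has rank $3$. Therefore $v\in\cl(ouw)$ and $w\in\cl(ouv)\cap\cl(Du')\subseteq D$.
\end{remark}

From a plane curve we get curves in every dimension.

\begin{lem}\label{product-lem}
Suppose that there is a plane curve of height $k\ge2$, and let $r\ge1$. Then there is a curve $(t,u_1,\dots,u_r)/F$ with the following property. Let $(t^j,u_1^j,\dots,u_r^j)_{0\le j\le k}$ be a Morley sequence of it over $F$, and put $T=Mt^0\dots t^k$ and $U_i=(u_i^0,\dots,u_i^k)$. Then:
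\begin{enumerate}
\item The $U_i$ are mutually independent over $T$.
\item Each $U_i$ has rank $k$ over $T$, and any $k$ of its entries are independent over $T$.
\end{enumerate}
In particular, this curve has height $k$.
\end{lem}
\begin{proof}
Let $E_1,\dots,E_r$ be copies over $M$ of the parameter set of the given curve, mutually independent over $M$. Let $F=\cl(E_1\dots E_r)$ and $t\notin F$. Choose $u_i$ such that $(t,u_i)/E_i$ is a copy of the given curve.

The $t^j$ are independent over $F$, so the $E_i$ are mutually independent over $T$. As $U_i\subseteq\cl(E_iT)$, this gives (1). For fixed $i$, the pairs $(t^j,u_i^j)$ form a Morley sequence over $E_i$. Any $k$ of them are independent over $M$, and the remaining $t^j$ is not in the closure of $F$ and those pairs. All $k+1$ pairs together are not independent over $M$. This gives (2).
\end{proof}

Next we show that two curves which share some points, but could have shared more, meet only in finitely many.

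\begin{lem}\label{meet-lem}
Let $\bP=P_1,\dots,P_m$ be a Morley sequence of a plane curve over $E$, and also a Morley sequence of a plane curve over $E'$. Suppose that $P_1/E$ has height greater than $m$, and that $E,E'$ are mutually independent over $M\bP$. Then $\bP\subseteq\cl(EE')$, and $E,E'$ are mutually independent over $M$.
\end{lem}
\begin{proof}
Suppose that $\rk(P_i/EE')=1$. Take $Q$ of the same type as $P_i$ over $\cl(EE')$ with $\rk(Q/EE'\bP)=1$. Then $\rk(Q/E\bP)=\rk(Q/E'\bP)=1$. So $\bP,Q$ is a Morley sequence over $E$, and $\rk(Q/M\bP)=2$ by the assumption on the height. With all ranks taken over $M\bP$, submodularity now gives
\[
\rk(E)+\rk(E')+3=\rk(QEE')+\rk(Q)\le\rk(QE)+\rk(QE')=\rk(E)+\rk(E')+2,
\]
which is absurd. Hence $\bP\subseteq\cl(EE')$.

We have $\rk(\bP/M)=2m$ and $\rk(\bP/E)=m$, so $\rk(E/M\bP)=\rk(E/M)-m$. The same holds for $E'$. Thus $\rk(EE'/M)=\rk(EE'\bP/M)=\rk(E/M)+\rk(E'/M)$.
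\end{proof}

The idea behind the next theorem is that if $a$, $b$ and $x$ are generic linear functions of $t$, then $ax+b$ is quadratic in $t$.

\begin{thm}\label{height-thm}
If $X$ is not locally modular, then there are plane curves of arbitrarily large height.
\end{thm}
\begin{proof}
By Lemma \ref{two-lem}, it is enough to start from a plane curve $(x,y)/\cl(M\ba)$ of height $k\ge2$ and to produce one of height at least $k+1$. Here $\ba$ is a tuple of length $r$, independent over $M$. Note that $\ba x$ is independent over $M$ and that $\rk(\ba/Mxy)=r-1$.

Apply Lemma \ref{product-lem} with $r+1$ in place of $r$. After moving the resulting curve by an elementary map over $M$, we may write it as $(t,\ba,x)/F$. Then $y\in\cl(Ft)$. Let $(t_j,\ba_j,x_j,y_j)_{0\le j\le k}$ be a Morley sequence of $(t,\ba,x,y)$ over $F$. Put $T=Mt_0\dots t_k$ and $\bx=x_0\dots x_k$. By Lemma \ref{product-lem}:
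\begin{enumerate}
\item[(a)] $\ba_0$ and $\ba_1$ are interalgebraic over $T\ba_2\dots\ba_k$.
\item[(b)] The tuple $\ba_1\dots\ba_k$ is independent over $T\bx$.
\item[(c)] $x_0\notin\cl(T\ba_1\dots\ba_kx_1)$. This uses $k\ge2$.
\end{enumerate}
We will show that $y_0,\dots,y_k$ are independent over $T\bx$. Then $(t,y)/F$ is a plane curve of height at least $k+1$.

Let $1\le j\le k$. Since $\rk(\ba_j/Mx_jy_j)=r-1$, it follows from (b) that $y_j$ is not in the closure of $T\bx$ and the $\ba_i$ with $1\le i\le k$, $i\ne j$. That closure contains the corresponding $y_i$. So $y_1,\dots,y_k$ are independent over $T\bx$.

Assume for a contradiction that $y_0\in\cl(T\bx y_1\dots y_k)$. Put
\[
B=\cl(T\ba_2\dots\ba_kx_1y_1),\qquad B'=\cl(B\bx).
\]
Then $x_0,y_0\in B'$. We have $\rk(\ba_1/B)\le r-1$, and $\rk(\ba_1/B')\ge r-1$ by (b). By (a), it follows that
\[
\rk(\ba_0/B')=\rk(\ba_0/B)=r-1=\rk(\ba_0/Mx_0y_0).
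\]
Let $\ba_0,\ba'$ be a Morley sequence over $B'$. Then $\ba_0\ba'$ has rank $2r-2$ over $B'$. It therefore has the same rank over each of the smaller sets $B$ and $Mx_0y_0$.

The rank over $Mx_0y_0$ shows that $\ba_0,\ba'$ are mutually independent over that set. So $x_0\in\cl(M\ba_0\ba')$ by Lemma \ref{meet-lem} with $m=1$. The rank over $B$ shows that $\ba_0\ba'$ is independent from $B'$ over $B$. Hence $x_0\in B'\cap\cl(B\ba_0\ba')=B$. This contradicts (c).
\end{proof}

\subsection{Hilbert irreducibility}

The following says that one may restrict a tuple of variables to a curve without losing any of the Galois group.

\begin{thm}\label{hilbert-thm}
Suppose that $X$ is not locally modular. Let $M$ be a base and let $\ba,\bb$ be nonempty finite tuples with $\ba\bb$ independent over $M$. Then there is a base $F\supseteq M$ such that $\rk(\ba/F)=1$, the tuple $\bb$ is independent over $F\ba$, and every element of $\Gamma_M(\ba,\bb)$ extends to an element of $\Gamma_F(\ba,\bb)$.
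\end{thm}
\begin{proof}
If $\ba$ has length $1$, take $F=M$. Otherwise, Lemmas \ref{two-lem} and \ref{product-lem} give $F$ such that $\ba/F$ is a curve of height at least $2$. We may choose $F$ so that $\bb$ is independent over $F\ba$.

Let $\ba,\ba'$ be a Morley sequence over $\cl(F\bb)$. It is also a Morley sequence over $F$, and $\bb$ is independent over $F\ba\ba'$. Hence $\ba\ba'\bb$ is independent over $M$. Put $\Omega=\cl(F\ba\ba'\bb)$. Let $\tau$ be an elementary permutation of $\Omega$ that fixes $\cl(F\bb)$ and exchanges $\ba$ with $\ba'$.

Let $\sigma\in\Gamma_M(\ba,\bb)$. By Lemma \ref{base-lem}, it extends to an element of $\Gamma_{\cl(M\ba')}(\ba,\bb)$. This extension lies in $\Gamma_{\cl(M\ba\ba')}(\bb)$, so by the same lemma it extends further to some $\tilde\sigma\in\Gamma_{\cl(F\ba\ba')}(\bb)$. Thus $\tilde\sigma$ is an elementary permutation of $\Omega$ that extends $\sigma$ and fixes both $\cl(F\ba\ba')$ and $\cl(M\ba'\bb)$.

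Put $\rho=\tau^{-1}\tilde\sigma\tau$. Then $\rho$ fixes $\cl(F\ba\ba')$ and $\cl(M\ba\bb)$. Moreover $\tilde\sigma$ preserves $\cl(F\bb)$, which $\tau$ fixes, so $\rho$ agrees with $\tilde\sigma$ on $\cl(F\bb)$. Therefore $\tilde\sigma\rho^{-1}$ extends $\sigma$ and fixes both $\cl(F\ba)$ and $\cl(F\bb)$. Its restriction to $\cl(F\ba\bb)$ is the desired extension.
\end{proof}

\section{Local modularity}

We can now state the main result.

\begin{thm}\label{main-thm}
Let $(X,G)$ be a multiuniversal geometry, let $M$ be a closed set of infinite dimension, and let $x_1,\dots,x_n$ be independent over $M$, with $n\ge2$. Put $\Gamma=\Gamma_M(x_1,\dots,x_n)$.
\begin{enumerate}
\item\label{main-1} If $X$ is locally modular, then $\sigma(p)\in\cl(p)$ for all $\sigma\in\Gamma$ and all $p\in\cl(Mx_1\dots x_n)$.
\item\label{main-2} If $X$ is not locally modular, then for every $m$ there are independent elements $p_1,\dots,p_m$ of $\cl(Mx_1\dots x_n)$ such that each permutation of $\{p_1,\dots,p_m\}$ is induced by an element of $\Gamma$.
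\end{enumerate}
\end{thm}

By Example \ref{examples}(\ref{ex-cover}), one cannot conclude in (\ref{main-1}) that $\Gamma$ is trivial.

\begin{cor}\label{split-cor}
Let $M$ be a model of infinite dimension of a strongly minimal theory. If \eqref{split} holds for some $x,y$ independent over $M$, then the theory is locally modular.
\end{cor}
\begin{proof}
The equality says that $\Gamma_M(x,y)$ is trivial.
\end{proof}

\begin{cor}\label{galois-cor}
Suppose that $X$ is not locally modular.
\begin{enumerate}
\item For every $m$ there is a finite independent tuple $\bx$ such that $S_m$ is a quotient of an open subgroup of $\Gal(\bx)$. In particular, these groups cannot all be prosolvable.
\item If $M$ is closed of infinite dimension and $x\notin M$, then $\Gal(Mx)$ is not small: it has infinitely many open subgroups of some fixed index.
\end{enumerate}
\end{cor}
\begin{proof}
For the first part, apply Theorem \ref{main-thm} with $n=2$. Take a finite independent $\bc\subseteq M$ with $p_1,\dots,p_m\in\cl(\bc x_1x_2)$, and consider the setwise stabilizer of the $p_i$ in $\Gal(\bc x_1x_2)$.

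For the second part, write a basis of $M$ as a disjoint union $I\cup\{y_j:j<\omega\}$ with $I$ infinite, and let $M_0=\cl(I)$. Pick $p_0$ moved by $\Gamma_{M_0}(x,y_0)$. Let $p_j$ be its image under an elementary permutation of $\cl(Mx)$ that fixes $M_0x$, exchanges $y_0$ with $y_j$, and fixes the other $y_i$. These permutations normalize $\Gal(Mx)$, so the stabilizers of the $p_j$ all have the same finite index. They are distinct: Lemma \ref{base-lem}, with $N=\cl(M_0\cup\{y_i:i\ne j\})$, gives an element of $\Gal(Mx)$ that moves $p_j$ and fixes every other $p_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We begin with (\ref{main-1}). The sets $A=\cl(Mx_1)$ and $B=\cl(Mx_2\dots x_n)$ are fixed by $\sigma$, so we may assume that $p\notin A\cup B$. Let $M_0\subsetneq M$ be a base. By modularity, $p\in\cl(M_0ab)$ for some $a\in A\setminus M$ and $b\in B\setminus M$. Pick $o\in M\setminus M_0$. Then $o,a,b$ are independent over $M_0$.

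Since $(a,o)\equiv_{M_0}(a,b)$, there is $a'\in\cl(M_0ao)$ outside $\cl(M_0a)\cup\cl(M_0o)$. Then $p\in\cl(M_0a'ob)$. By modularity again, $p\in\cl(M_0a'b')$ for some $b'\in\cl(M_0ob)$. The elements $a,a',b,b'$ lie in $A\cup B$, so $\sigma(p)$ belongs to $\cl(M_0ab)\cap\cl(M_0a'b')$. As $a'\notin\cl(M_0ab)$, this intersection is $\cl(M_0p)$. Now apply this to two bases $M_0,M_1\subseteq M$ that are mutually independent over $\emptyset$. We get $\sigma(p)\in\cl(M_0p)\cap\cl(M_1p)=\cl(p)$.

We turn to (\ref{main-2}). The set $M$ contains a base, so by Lemma \ref{base-lem} we may assume that $M$ is a base. All bases and all independent $n$-tuples over them look alike. It is thus enough to prove the statement for one base and one tuple of our choice. We use induction on $n$.

\underline{The case $n=2$}: By Theorem \ref{height-thm}, there is a plane curve over some $E$ of height greater than $m$. Let $\bP=P_1,\dots,P_m$ be a Morley sequence of it over $E$, and let $p_i$ be the first entry of $P_i$. The $p_i$ are independent. Put $C=\cl(M\bP)$ and $A=\cl(E\bP)$. Choose an elementary bijection $\iota:A\to A'$ fixing $C$, with $A,A'$ mutually independent over $C$, and let $E'=\iota[E]$. By Lemma \ref{meet-lem}, $E$ and $E'$ are mutually independent over $M$, and $\cl(AA')=\cl(EE')$.

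Let $\pi\in S_m$. Since $\bP$ is a Morley sequence, some elementary permutation $\sigma$ of $A$ fixes $E$ and sends each $P_i$ to $P_{\pi(i)}$. It preserves $C$. The permutation $\iota\sigma\iota^{-1}$ of $A'$ fixes $E'$ and agrees with $\sigma$ on $C$. By Lemma \ref{glue-lem}, the union of these two maps is elementary. So it extends to an element of $\Gamma_M(\ba,\bb)$, where $\ba$ and $\bb$ are bases of $E$ and $E'$ over $M$. This element sends each $p_i$ to $p_{\pi(i)}$.

Apply Theorem \ref{hilbert-thm} to $\ba,\bb$, obtaining a base $F$, and let $x$ be an entry of $\ba$ outside $F$. Then $\Gamma_F(\ba,\bb)=\Gamma_F(\bb,x)$. Apply the theorem again to $\bb,x$, obtaining a base $F'$, and let $y$ be an entry of $\bb$ outside $F'$. Now $x,y$ are independent over $F'$, and every element of $\Gamma_M(\ba,\bb)$ extends to an element of $\Gamma_{F'}(x,y)$. This proves the case $n=2$.

\underline{From $n$ to $n+1$}: Let $x_1,\dots,x_{n-1},y,z$ be independent over $M$, and write $\bx=x_1\dots x_{n-1}$. By the case $n=2$, there is $w\in\cl(Myz)$ outside $\cl(My)\cup\cl(Mz)$. Both $\bx wy$ and $\bx wz$ are independent over $M$. By the induction hypothesis, $\Gamma_M(x_1,\dots,x_{n-1},w)$ induces all permutations of some independent elements $p_1,\dots,p_{m+2}$.

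Let $\pi_1,\pi_2$ be two such permutations. By Lemma \ref{base-lem}, they are induced by elements
\[
\alpha\in\Gamma_{\cl(My)}(x_1,\dots,x_{n-1},w),\qquad\beta\in\Gamma_{\cl(Mz)}(x_1,\dots,x_{n-1},w).
\]
Both are permutations of $\cl(M\bx yz)$, and both fix $\cl(Myz\bx_{\ne i})$ for every $i<n$. In addition, $\alpha$ fixes $\cl(M\bx y)$ and $\beta$ fixes $\cl(M\bx z)$. In particular, both fix $M\bx yz$, so both preserve these last two closed sets. The commutator $[\alpha,\beta]$ therefore fixes both of them, and so it lies in $\Gamma_M(x_1,\dots,x_{n-1},y,z)$.

It follows that this group induces every even permutation of $p_1,\dots,p_{m+2}$. Hence it induces every permutation of $p_1,\dots,p_m$.
\end{proof}

\subsection{Unimodular geometries}

Following \cite{unimodular}, call $X$ \emph{unimodular} if $\mult(\ba/\bb)=\mult(\bb/\ba)$ whenever $\ba,\bb$ are finite independent tuples with the same closure. This holds if the groups $\Gal(\ba)$ are finite. In that case $\Gal(\ba)$ and $\Gal(\bb)$ are conjugate, and the two multiplicities are the indices of their intersection. So the next theorem covers definable closure and locally finite closure. The count in its proof is the one of Zilber and Hrushovski. Theorem \ref{height-thm} is what makes it sufficient without the compactness theorem.

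\begin{thm}\label{unimod-thm}
Every unimodular multiuniversal geometry is locally modular.
\end{thm}
\begin{proof}
Fix a base $M$.

\underline{Claim}: If $\bx$ and $\bx'$ are subtuples of a finite tuple $\bz$, and each is a basis of $\bz$ over $M$, then $\mult(\bz/M\bx)=\mult(\bz/M\bx')$.

\underline{Proof of Claim}: Take a finite $A\subseteq M$ so large that both multiplicities are unchanged when $M$ is replaced by $A$. Let $\bc\subseteq A$ be a basis of $A$. We have
\[
\mult(A/\bc)\cdot\mult(\bz/A\bx)=\mult(A\bz/\bc\bx)=\mult(\bc\bx'/\bc\bx)\cdot\mult(A\bz/\bc\bx\bx').
\]
By unimodularity, the right side is symmetric in $\bx$ and $\bx'$. This proves the claim.

Suppose that $X$ is not locally modular. By Theorem \ref{height-thm}, there is a plane curve $P/E$ of height at least $3$, say $P=(u,v)$. Choose a finite tuple $e$ with $E=\cl(Me)$, so large that $\mult(v/Meu)=\mult(v/Eu)$. Call this number $\delta$. Then any pair with the same type as $P$ over $Me$ has the same type over $E$. Let $d=\rk(e/M)$, let $s(e)$ be a subtuple of $e$ that is a basis over $M$, and put $\varepsilon=\mult(e/Ms(e))$.

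Let $j\in\{1,2\}$. Let $q_j$ be the type over $M$ of $(\bP,e)$, where $\bP$ is a Morley sequence of $P$ over $E$ of length $j$. Let $s_j(e)$ be a subtuple of $e$ that is a basis over $M\bP$; it has length $d-j$. We regard $s$ and $s_j$ as choices of positions. The tuple $(\bP,e)$ has a basis consisting of $s(e)$ and the first entries of the $P_i$, and its multiplicity over that basis is $\varepsilon\delta^j$. By the Claim, its multiplicity over the basis $\bP s_j(e)$ is also $\varepsilon\delta^j$.

Suppose that $(\bP,e_1)$ and $(\bP,e_2)$ realize $q_j$. Then $\rk(\bP e_1e_2/M)\le2d$, with equality exactly when $e_1,e_2$ are mutually independent over $M\bP$. Together with Lemma \ref{meet-lem}, this shows that $e_1,e_2$ are mutually independent over $M\bP$ if and only if they are so over $M$. Let $R_j$ be the set of such triples $(\bP,e_1,e_2)$ for which this holds. Every member of $R_j$ has the two bases $s(e_1)s(e_2)$ and $\bP s_j(e_1)s_j(e_2)$ over $M$.

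Let $N_j$ be the number of $\bP$ with $(\bP,e_1,e_2)\in R_j$, where $e_1,e_2$ is a Morley sequence of $e$ over $M$. By Lemma \ref{glue-lem}, it does not depend on the sequence. The number of members of $R_j$ with a prescribed independent tuple as first basis is $\varepsilon^2N_j$. The number with a prescribed second basis is $(\varepsilon\delta^j)^2$. Applying the Claim to each type realized in $R_j$ and summing, we see that these numbers agree. So $N_j=\delta^{2j}$, and $N_2=N_1^2>0$.

On the other hand, each pair counted by $N_2$ consists of two distinct points counted by $N_1$. Thus $N_2\le N_1(N_1-1)$, a contradiction.
\end{proof}

\subsection{Generic automorphisms}

A formula $\varphi(x_0;x_1,\dots,x_n)$ has $\mathrm{IP}_n$ if, in some elementary extension, its instances cut out all subsets of a product of $n$ infinite sets (see \cite{cpt}). Thus $\mathrm{IP}_1$ is the independence property. Beyarslan \cite{beyarslan} showed that pseudofinite fields interpret random hypergraphs of every arity, so that a generic automorphism of an algebraically closed field has $\mathrm{IP}_n$ for all $n$. Theorem \ref{main-thm} shows that no field is needed. For $n=1$, the deduction below from a nontrivial Galois group is that of Chatzidakis and Pillay \cite{cp}.

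\begin{cor}\label{ta-cor}
Let $T$ be a stable theory with quantifier elimination that has a minimal type which is not locally modular. Then there are $N\models T$ and $\sigma\in\Aut(N)$ such that every extension of $(N,\sigma)$ to a model of $T$ with an automorphism has $\mathrm{IP}_n$ for all $n$. In particular, if these structures have a model companion, then one of its completions has $\mathrm{IP}_n$ for all $n$.
\end{cor}
\begin{proof}
Work in the geometry of Example \ref{examples}(\ref{ex-stable}), over a model $N_0$. Take a base $M$ and elements $x^n_{i,j}$, for $n\ge1$, $0\le i\le n$ and $j<\omega$, that are independent over $M$. Call a tuple $\bx=(x^n_{0,j_0},\dots,x^n_{n,j_n})$ an \emph{$n$-cell}. By Theorem \ref{main-thm}, for each cell there is $\sigma_{\bx}\in\Gamma_M(x^n_{0,j_0},\dots,x^n_{n,j_n})$ moving some element $z_{\bx}$. We may arrange that the type of $\bx z_{\bx}$ over $M$ depends only on $n$. Let $\psi_n(z,\bx)$ be a formula over $N_0M$ isolating the algebraic type of $z_{\bx}$ over $N_0M\bx$.

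By Lemma \ref{base-lem}, $\sigma_{\bx}$ extends to an elementary permutation of the closure of $M$ and all the $x^n_{i,j}$ that fixes $\cl(M\bx')$ for every other cell $\bx'$. Given a set $J$ of cells, let $\sigma$ act on $\cl(M\bx)$ as $\sigma_{\bx}$ if $\bx\in J$, and as the identity otherwise. On any finite set, $\sigma$ agrees with a finite product of the extensions above. So it is well defined and elementary, and it extends to an automorphism of a model $N$ of $T$ fixing $N_0$.

A cell $\bx$ satisfies $\exists z\,(\psi_n(z,\bx)\wedge\sigma(z)\ne z)$ exactly when $\bx\in J$. This remains true in any extension, since $\psi_n(z,\bx)$ gains no new solutions. Finally, choose $J$ so that for each $n$, every finite subset of $\omega^n$ is the set of those $(j_1,\dots,j_n)$ that give a cell of $J$ together with some fixed $j_0$. Then this formula has $\mathrm{IP}_n$.
\end{proof}

\end{document}
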